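\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\Sch}{\mathcal S}\newcommand{\M}{\mathcal M}\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Kl}{Kl}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Matrix Voronoi summation for $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Voronoi showed in 1904 that a weighted sum of the divisor function equals a main term plus a second such sum, in which the weight is replaced by a Bessel transform \cite{V}. The coefficients of modular forms satisfy similar identities. A century later Miller and Schmid \cite{MS} found the analogue for the Fourier coefficients of a cusp form on $\GL(3,\Z)\backslash\GL(3,\R)$:
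\begin{equation}\label{ms}
\sum_{m\ne0}a_{q,m}\,e\Bigl(-\frac{ma}c\Bigr)f(m)
=\sum_{d\mid cq}\Bigl|\frac cd\Bigr|\sum_{m\neq0}\frac{a_{m,d}}{|m|}\,
S\Bigl(q\bar a,m;\frac{qc}d\Bigr)F\Bigl(\frac{md^2}{c^3q}\Bigr).
\end{equation}
Here $e(x)=e^{2\pi ix}$, $a\bar a\equiv1\pmod c$, $S$ is the Kloosterman sum, and $F$ is an integral transform of $f$.

This formula has been extended to $\GL(n)$ \cite{MS2,GLi}, to number fields and ramified representations \cite{IT,Co}, to Kloosterman twists on both sides \cite{MZ}, and to Euler products with suitable functional equations \cite{KZ}. It has also been recast as a Poisson formula on $\GL(1)$ \cite{JLuo,JLi}. In all these versions the variable of summation is a scalar, and the analytic content is that of the $L$-functions twisted by characters.

We prove a Voronoi formula in which the variable is a $k\times k$ matrix. It holds for every $k$ and every cuspidal representation $\pi$ of $\GL(n)$, over any number field. The test function has $k^2$ variables, and the twist is by a rational matrix. There is no main term if $k<n$, and we determine the main term when $k\geq n$. We state the result first over $\Q$ and at full level, where it is most explicit.

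Write $M$ for the algebra of $k\times k$ matrices, $G=\GL(k)$, $\M=M(\Z)\cap G(\Q)$, and $|X|=|\det X|$. The shape of the formula can be seen in the case $n=1$. If $\Omega$ is a function on $M(\Z/c\Z)$, Poisson summation gives
\begin{equation}\label{poisson}
\sum_{A\in M(\Z)}\Omega(A)f(A)=c^{-k^2}\sum_{B\in M(\Z)}\widehat\Omega(B)\,\widehat f(B/c),
\end{equation}
where $\widehat\Omega(B)=\sum_{X\bmod c}\Omega(X)e(\tr(XB)/c)$ and $\widehat f(Y)=\int f(X)e(-\tr XY)\,dX$. A nonsingular $B$ contributes $\widehat\Omega(B)|B|^{-k}F(B/c)$, with $F(Y)=\int f(XY^{-1})e(-\tr X)\,dX$.

Now let $\alpha_1,\dots,\alpha_n$ be completely multiplicative functions with product $1$, and put
\begin{equation}\label{adef}
a(A)=\sum_{A=A_1\cdots A_n}\alpha_1(|A_1|)\cdots\alpha_n(|A_n|)\qquad(A\in\M).
\end{equation}
The sum is finite: it runs over the factorizations in $\M$ modulo the substitutions
\begin{equation}\label{subst}
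A_j\mapsto h_{j-1}^{-1}A_jh_j,\qquad h_0=h_n=1,
\end{equation}
with $h_j\in G(\Z)$. Define $\tilde a(A)$ in the same way from the $\alpha_j^{-1}$. A \emph{weight modulo $c$} is a function $\Omega$ on $M(\Z/c\Z)^n$ which is invariant under (\ref{subst}) for $h_j\in G(\Z/c\Z)$. Any function of the product $A_1\cdots A_n$ modulo $c$ is a weight. We set
\begin{equation}\label{abdef}
\begin{aligned}
\widehat\Omega(B_1,\dots,B_n)&=\sum_{X_1,\dots,X_n\bmod c}\Omega(X_1,\dots,X_n)\,e\Bigl(\frac1c\sum_j\tr X_jB_j\Bigr),\\
a_\Omega(A)&=\sum_{A=A_1\cdots A_n}\Omega(A_1,\dots,A_n)\prod_j\alpha_j(|A_j|),\\
b_\Omega(B)&=\sum_{B=B_n\cdots B_1}\widehat\Omega(B_1,\dots,B_n)\prod_j\alpha_j(|B_j|)^{-1}.
\end{aligned}
\end{equation}

If $\alpha_j(m)=m^{-\lambda_j}$, then $a(A)$ is a divisor function. A formal application of (\ref{poisson}) to each factor, with singular matrices ignored, then leads from $a_\Omega$ to $b_\Omega$. For $k=1$ this is the form of Ivi\'c's formula for the ternary divisor function \cite{Iv}. For $n=2$ and all $k$, Beineke and Bump \cite{BB} proved a summation formula for these divisor functions. Theirs is the closest predecessor of our result, with an Eisenstein series on $\GL(2)$ in the place of $\pi$.

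We take the $\alpha_j(p)$ to be the Satake parameters of a cusp form. Then (\ref{poisson}) no longer applies to the individual factors, but the outcome of the formal computation is still correct. The archimedean parameters enter through characters $\chi_j(X)=(\sgn\det X)^{\delta_j}|X|^{\lambda_j}$, which are specified in (\ref{realpar}).

\begin{thm}\label{main}
Let $\pi$ be a cuspidal automorphic representation of $\GL(n)$ over $\Q$, $n\geq2$, with trivial central character and unramified at every prime. Let $k\geq1$. Let $f$ be a Schwartz function on $M(\R)$ which vanishes to infinite order on the singular matrices, or any other element of $\chi_n\Sch(M(\R))$. Then for every $c\geq1$ and every weight $\Omega$ modulo $c$,
\[
\sum_{A\in\M}a_\Omega(A)\,f(A)\ =\ P+\sum_{B\in\M}\frac{b_\Omega(B)}{|B|^k}\,F\Bigl(\frac B{c^n}\Bigr),
\]
both sums being absolutely convergent. Symbolically,
\[
F(Y)=\int_{M(\R)^n}f(X_1\cdots X_nY^{-1})\prod_{j=1}^n\chi_j(X_j)^{-1}e(-\tr X_j)\,dX_j\,;
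\]
the definition by absolutely convergent integrals is {\rm(\ref{Fdef})}. The polar term $P$ is as follows.
\begin{enumerate}
\item[a)] If $k<n$, then $P=0$.
\item[b)] If $k=n$, $\Omega=1$, and $f$ vanishes to infinite order on the singular matrices, then
\[
P=\Res_{s=1}L(s,\pi\times\tilde\pi)\ \sum_\varphi\overline{\varphi(1)}\int_{G(\R)}f(g)\varphi(g)|g|^{(n+1)/2}\,dg,
\]
where $\varphi$ runs over an orthonormal basis of the full level forms in $\tilde\pi$. Bases and measures are chosen as in Section {\rm\ref{global}}.
\item[c)] For every $k\geq n$, $P$ is the integral of residues {\rm(\ref{polar})}. It does not vanish identically.
\end{enumerate}
\end{thm}

Additive twists correspond to the weight $\Omega=e(-\tr(UX_1\cdots X_n)/c)$, with $U\in M(\Z)$. Then $a_\Omega(A)=a(A)e(-\tr(UA)/c)$. If $\det(UB)$ is prime to $c$, and $\bar U$ is the inverse of $U$ modulo $c$, we have
\begin{equation}\label{kloo}
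\begin{gathered}
b_\Omega(B)=c^{k^2}\,\tilde a(B)\,\Kl_{n-1}(\bar UB;c),\\
\Kl_m(Y;c)=\sum_{\substack{Z_1,\dots,Z_m\in G(\Z/c\Z)\\ Z_1\cdots Z_m=Y}}e\Bigl(\frac{\tr(Z_1+\dots+Z_m)}c\Bigr).
\end{gathered}
\end{equation}
Replacing $f(X)$ by $f(X/T)$ replaces $F(Y)$ by $F(TY)$. The formula therefore exchanges matrices of size $T$ with matrices of size $c^n/T$.

The sums in (\ref{ms}) belong to the case $n=3$, $k=1$. The first new case for $\GL(3)$ is $k=2$. Without twist it reads
\begin{equation}\label{two}
\sum_{d\geq1}\sum_{A\in\M}d\,a_{d,|A|}\,f(dA)=\sum_{d\geq1}\sum_{B\in\M}\frac{a_{|B|,d}}{d^3|B|^2}\,F(dB),
\end{equation}
an identity in which all the Fourier coefficients occur at once.

Miller and Schmid show that, in the presence of an Euler product, the infinitely many twisted functional equations behind (\ref{ms}) characterize automorphy. They also explain why one should not expect fewer twists to suffice. With matrix formulas no twists are needed. By Theorem \ref{converse}, the two untwisted formulas for $k=1$ and $k=2$ characterize automorphy on $\GL(3)$, and hence imply (\ref{ms}) for all $a$, $c$ and $q$. On $\GL(n)$ the $n-1$ untwisted formulas with $k<n$ characterize automorphy when the archimedean component is tempered.

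Our proof takes the analytic properties of the Rankin--Selberg $L$-functions $L(s,\pi\times\sigma)$ as known. We construct the local transforms, and then compare the two sides of the formula against the whole automorphic spectrum of $\GL(k)$. This comparison is borrowed from the proofs of converse theorems \cite{CPS}, and from Lafforgue's derivation of nonlinear Poisson formulas from functoriality \cite{La}. The idea of treating a $\gamma$-factor as a central convolution operator is that of Braverman and Kazhdan \cite{BK}. Related local functional equations occur for the integrals of Ginzburg and Kaplan; see \cite{CZ}, which connects them with matrix Kloosterman sums over finite fields.

Two features of the general result are less explicit than one might wish. For $k>n$ we give the polar term as a spectral integral, and do not rewrite it as a sum over singular matrices. At a prime where $\pi$ is not a principal series, the local transform is a convergent series of convolutions rather than an exponential sum.

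Section \ref{local} introduces the local transforms. Section \ref{global} proves the summation formula for arbitrary number fields and ramification, Theorem \ref{adelic}. The existence of the local transforms is proved in Section \ref{exist}. We deduce Theorem \ref{main} and its special cases in Section \ref{classical}, and the converse theorem in Section \ref{convsec}.

\section{Zeta operators}\label{local}

In this section $\F$ is a local field of characteristic zero, with its normalized absolute value and a nontrivial additive character $\psi$. We write $G$ and $M$ for $G(\F)$ and $M(\F)$, and $\chi(g)$ for $\chi(\det g)$. The Fourier transform is $\widehat\Phi(Y)=\int\Phi(X)\psi(\tr XY)\,dX$, with the self-dual measure. Let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$, squared if $\F=\C$. Then
\begin{equation}\label{norm}
\|g\|=\|g^{-1}\|\geq1,\qquad\|gh\|\le\|g\|\,\|h\|,\qquad\int_G\|g\|^{-N}dg<\infty\quad(N\gg0).
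\end{equation}

Let $\mathcal C^\pm$ be the space of smooth functions $\phi$ on $G$ with the following property: for every $N$ there is a $\kappa_N$ such that
\begin{equation}\label{class}
D\phi(g)\ll_{D,N,\kappa}|g|^{\mp\kappa}\,\|g\|^{-N}\qquad\text{for all }\kappa\geq\kappa_N .
\end{equation}
For archimedean $\F$, $D$ runs over all products of left and right invariant vector fields. For non-archimedean $\F$ we take $D=1$, and require $\phi$ to be bi-invariant under a compact open subgroup. By (\ref{norm}), each of $\mathcal C^\pm$ is closed under convolution.

Let $(\sigma,\mathcal H)$ be an irreducible unitary representation of $G$. For $\phi\in\mathcal C^\pm$ and $\pm\re s\gg0$, put
\begin{equation}\label{zeta}
Z(s,\phi)=\int_G\phi(g)\,|g|^{s+(k-1)/2}\,\sigma(g)\,dg .
\end{equation}
Then $Z(s,\phi_1*\phi_2)=Z(s,\phi_1)Z(s,\phi_2)$. In the archimedean case we view $Z(s,\phi)$ in the Fr\'echet algebra $\mathcal B$ of continuous maps from $\mathcal H$ to its space of smooth vectors. Holomorphy and growth refer to the seminorms of $\mathcal B$. In the non-archimedean case $Z(s,\phi)$ is an operator on a fixed finite-dimensional space.

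Let $\pi$ be an irreducible generic representation of $\GL(n,\F)$. Suppose that $\sigma$ is a subquotient of the representation obtained by normalized induction from irreducible generic representations $\sigma_1,\dots,\sigma_r$, not necessarily unitary. Every $\sigma$ arises in this way. With the local factors of \cite{JPSS,J2}, write
\begin{equation}\label{factors}
\begin{gathered}
L(s)=\prod_iL(s,\pi\times\sigma_i),\qquad\tilde L(s)=\prod_iL(s,\tilde\pi\times\tilde\sigma_i),\\
\gamma(s)=\prod_i\gamma(s,\pi\times\sigma_i,\psi)=\varepsilon(s)\,\tilde L(1-s)/L(s).
\end{gathered}
\end{equation}
We call $(\phi,\phi^\sharp)\in\mathcal C^+\times\mathcal C^-$ a \emph{$\pi$-pair} if, for all such $\sigma$ and $\sigma_i$,
\begin{equation}\label{pair}
\begin{aligned}
\text{a)}\ \ &Z(s,\phi)/L(s)\text{ is entire, of finite order in vertical strips;}\\
\text{b)}\ \ &Z(s,\phi^\sharp)=\gamma(s)Z(s,\phi)\text{ for }\re s\ll0 .
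\end{aligned}
\end{equation}
The $\pi$-pairs form a vector space which is stable under translations. In a pair, $\phi$ determines $\phi^\sharp$. Indeed, if $\phi=0$, then for $\re s\ll0$ the integrable function $\phi^\sharp|\cdot|^s$ acts as zero in every irreducible unitary representation, and so it vanishes.

Given quasi-characters $\chi_1,\dots,\chi_n$ of $\F^*$ and $\Phi_1,\dots,\Phi_n\in\Sch(M)$, define
\begin{equation}\label{conv}
\begin{aligned}
\phi&=\phi_1*\dots*\phi_n,&\phi_j(g)&=\chi_j(g)\,\Phi_j(g),\\
\phi^\sharp&=\phi_1^\sharp*\dots*\phi_n^\sharp,&\phi_j^\sharp(g)&=\chi_j(g)\,|g|^{-k}\,\widehat\Phi_j(g^{-1}).
\end{aligned}
\end{equation}
When $\F=\R$ we attach quasi-characters $\chi_j=\sgn^{\delta_j}|\cdot|^{\lambda_j}$ to $\pi$ as follows. The Langlands parameter of $\pi$ is a sum of quasi-characters and of two-dimensional representations $D_\ell|\cdot|^t$, $\ell\geq1$. The latter have $L$-factor $\Gamma_\C(s+t+\ell/2)$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. We keep the quasi-characters, and replace each $D_\ell|\cdot|^t$ by
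\begin{equation}\label{realpar}
\sgn^\delta|\cdot|^{t-\ell/2}\quad\text{and}\quad\sgn^{\delta'}|\cdot|^{t+\ell/2},\qquad\delta+\delta'\equiv\ell+1\pmod 2 .
\end{equation}
The numbering is arbitrary, except that $\chi_n$ must not be the first member of a couple (\ref{realpar}). This agrees with the choice made in \cite[\S6]{MS}.

\begin{prop}\label{pairs}
Let $\pi$ be an irreducible generic representation of $\GL(n,\F)$.
\begin{enumerate}
\item[a)] If $\pi$ is the full principal series induced from $\chi_1,\dots,\chi_n$, then {\rm(\ref{conv})} is a $\pi$-pair.
\item[b)] If $\F=\R$ and $\Phi_1,\dots,\Phi_{n-1}\in C_c^\infty(G)$, then {\rm(\ref{conv})} is a $\pi$-pair. The functions $\phi$ so obtained span $\chi_n\Sch(M)$.
\item[c)] For every $\F$, each $\phi\in C_c^\infty(G)$ is the first member of a $\pi$-pair.
\end{enumerate}
\end{prop}

We postpone the proof to Section \ref{exist}.

Suppose that $\F$ is non-archimedean with ring of integers $\mathcal O$, that $\pi$ and $\psi$ are unramified, and that $G(\mathcal O)$ has volume one. The \emph{basic pair} is (\ref{conv}) with every $\Phi_j$ equal to the characteristic function of $M(\mathcal O)$. If the $\sigma_i$ are unramified and $u\in\mathcal H$ is spherical, the unramified computation of \cite{GJ} gives
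\begin{equation}\label{unram}
Z(s,\phi)u=L(s)\,u,\qquad Z(s,\phi^\sharp)u=\tilde L(1-s)\,u .
\end{equation}

\section{Theta series on $\GL(k)$}\label{global}

Now let $\F$ be a number field with ad\`ele ring $\A$, let $\psi$ be a nontrivial character of $\F\backslash\A$, and let $\pi$ be a unitary cuspidal representation of $\GL(n,\A)$. We fix a $\pi_v$-pair at every place $v$, equal to the basic pair for almost all $v$. Put $\phi=\prod\phi_v$, $\phi^\sharp=\prod\phi_v^\sharp$, and
\begin{equation}\label{theta}
\Theta(g)=\sum_{A\in G(\F)}\phi(Ag),\qquad\Theta^\sharp(g)=\sum_{A\in G(\F)}\phi^\sharp(Ag).
\end{equation}

For $t>0$, let $z_t$ be the scalar matrix with $|z_t|=t$ which has the same positive entry at all infinite places, and is $1$ elsewhere. Every element of $G(\A)$ is uniquely $z_tg$ with $g\in G(\A)^1=\{|g|=1\}$. We split Haar measure as $dg\,dt/t$, and write $[G]=G(\F)\backslash G(\A)^1$. Put $\|g\|=\prod_v\|g_v\|$ and $H(g)=\inf_{A\in G(\F)}\|Ag\|$. Every automorphic form on $[G]$ is bounded by a multiple of a power of $H$, and $\sum_A\|A\|^{-N_0}<\infty$ for some $N_0$ \cite[I.2]{MW2}.

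\begin{lem}\label{growth}
The series {\rm(\ref{theta})} converge absolutely. For $N\geq2N_0$, all sufficiently large $\kappa$, and $g\in G(\A)^1$,
\[
\Theta(z_tg)\ll t^{-\kappa}\|z_t\|^NH(g)^{2N_0-N},\qquad
\Theta^\sharp(z_tg)\ll t^{\kappa}\|z_t\|^NH(g)^{2N_0-N}.
\]
The same bounds hold for their derivatives along left invariant vector fields.
\end{lem}

\begin{proof}
If $\phi_v$ is basic, it is supported in $M(\mathcal O_v)$, where $\|g\|\le|g|^{-1}$. Its value at $g$ is a sum over the chains of $n$ steps between the lattices $\mathcal O_v^k$ and $g\mathcal O_v^k$. The number of chains is at most a fixed power of the index $|g|^{-1}$. So is the size of each term, since the Satake parameters are at most $q_v^{1/2}$ \cite{JS}. Thus the basic functions $\phi_v$ satisfy (\ref{class}) with implied constant $1$ and with $\kappa_N$ independent of $v$. So do the $\phi_v^\sharp$, because $|g|^{-k}\phi_v^\sharp(g^{-1})$ is the basic function of $\tilde\pi_v$. Hence $\phi$ and $\phi^\sharp$ satisfy (\ref{class}) on $G(\A)$.

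We may assume that $\|g\|\le2H(g)$. Then $\|A\|\le\|Ag\|\,\|g\|\le2\|Ag\|^2$, and therefore
\[
\sum_A\|Ag\|^{-N}\ll H(g)^{2N_0-N}\sum_A\|A\|^{-N_0}.
\]
It remains to note that $\|Az_tg\|\geq\|Ag\|/\|z_t\|$.
\end{proof}

For an automorphic form $E$ on $[G]$, extended to $G(\A)$ so as to be invariant under the $z_t$, define
\[
\vartheta(t)=\int_{[G]}\Theta(z_tg)E(g)\,dg,\qquad\vartheta^\sharp(t)=\int_{[G]}\Theta^\sharp(z_tg)E(g)\,dg .
\]
By the lemma, $\vartheta$ decays rapidly at $\infty$ and grows at most polynomially at $0$. For $\vartheta^\sharp$ the two ends are interchanged. Unfolding gives
\begin{equation}\label{mellin}
\int_0^\infty\vartheta(t)\,t^{s+(k-1)/2}\,\frac{dt}t=\int_{G(\A)}\phi(g)E(g)\,|g|^{s+(k-1)/2}\,dg
\end{equation}
for $\re s\gg0$. We denote this function by $Z(s,E)$. Replacing $\vartheta$ and $\phi$ by $\vartheta^\sharp$ and $\phi^\sharp$ defines $Z^\sharp(s,E)$ for $\re s\ll0$. The bounds on derivatives show that both functions decay rapidly on vertical lines in their half-planes.

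We recall Langlands' spectral decomposition \cite[Chapter VI]{MW2}. There is a measure space $(\Xi,d\xi)$ whose points index representations $\sigma_\xi$ of $G(\A)$. Each $\sigma_\xi$ is trivial on the $z_t$, and is unitarily induced from an irreducible discrete automorphic representation of a Levi subgroup, possibly $G$ itself. Eisenstein series provide equivariant maps $u\mapsto E_{\xi,u}$ from $\sigma_\xi$ to automorphic forms. These extend continuously to smooth vectors by the Casselman--Wallach theorem. For continuous, rapidly decreasing functions on $[G]$ one has
\begin{equation}\label{parseval}
\langle\Psi_1,\Psi_2\rangle=\int_\Xi\sum_u\langle\Psi_1,E_{\xi,u}\rangle\langle E_{\xi,u},\Psi_2\rangle\,d\xi,
\end{equation}
where $u$ runs over an orthonormal basis.

Fix a compact open subgroup $K'$ of the finite ad\`elic group under which $\phi$ and $\phi^\sharp$ are bi-invariant. Only $K'$-fixed vectors will matter. Let $\Delta=1-\omega_G+2\omega_K$ be the elliptic operator formed from the Casimir operators of the archimedean part of $G(\A)^1$ and of its maximal compact subgroup $K$. We choose the bases to consist of $K'$-fixed, $K$-finite eigenvectors of $\Delta$.

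Each $\sigma_\xi$ is irreducible \cite{Be2,Vo}. It is a subquotient of a representation induced from cuspidal representations $\sigma_1,\dots,\sigma_r$, whose ranks add up to $k$ \cite{Lan}. The local components of the $\sigma_i$ are generic. We need the following facts about the completed Rankin--Selberg $L$-functions \cite{JPSS,JS,Sh,MW1,GS}:
\begin{equation}\label{rs}
\parbox{0.85\textwidth}{$\Lambda(s,\pi\times\sigma_i)$ is meromorphic, is bounded at infinity in vertical strips, and equals $\varepsilon(s,\pi\times\sigma_i)\Lambda(1-s,\tilde\pi\times\tilde\sigma_i)$. It is entire unless $\sigma_i\cong\tilde\pi|\cdot|^{t_i}$ for some $t_i\in\C$. In that case its only poles are simple ones at $-t_i$ and $1-t_i$.}
\end{equation}
Let $\Xi_\pi$ be the set of $\xi$ for which some $\sigma_i$ is such a twist of $\tilde\pi$.

\begin{thm}\label{adelic}
Each $Z(s,E_{\xi,u})$ extends meromorphically to $\C$, with poles at most at the points $-t_i$ and $1-t_i$ of {\rm(\ref{rs})}. One has
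\[
\sum_{A\in G(\F)}\phi(A)=P+\sum_{A\in G(\F)}\phi^\sharp(A),
\]
where
\begin{equation}\label{polar}
P=\int_{\Xi_\pi}\sum_u\overline{E_{\xi,u}(1)}\,\Bigl(\sum_{s_0}\Res_{s=s_0}Z(s,E_{\xi,u})\Bigr)\,d\xi .
\end{equation}
The integral and the sum over $u$ converge absolutely. If $k<n$, then $P=0$. For any $k$, one has $P=0$ if $\phi_v$ and $\phi_w^\sharp$ have compact support for two distinct places $v$ and $w$.
\end{thm}

\begin{proof}
Fix $\xi$, and let $L_v$, $\tilde L_v$, $\varepsilon_v$ be the factors (\ref{factors}) formed from the local components of the $\sigma_i$. Let $\Lambda$, $\tilde\Lambda$, $\varepsilon$ be their products over $v$. We first take $u=\otimes u_v$, and write $E=E_{\xi,u}$ and $\ell(u')=E_{\xi,u'}(1)$. Let $S$ be a finite set of places outside of which all data are unramified and the pairs are basic. By (\ref{mellin}) and (\ref{unram}),
\begin{equation}\label{euler}
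\begin{aligned}
Z(s,E)&=\Lambda(s)\ \ell\Bigl(\bigotimes_{v\in S}\frac{Z(s,\phi_v)u_v}{L_v(s)}\otimes\bigotimes_{v\notin S}u_v\Bigr)&&(\re s\gg0),\\
Z^\sharp(s,E)&=\tilde\Lambda(1-s)\ \ell\Bigl(\bigotimes_{v\in S}\frac{Z(s,\phi_v^\sharp)u_v}{\tilde L_v(1-s)}\otimes\bigotimes_{v\notin S}u_v\Bigr)&&(\re s\ll0).
\end{aligned}
\end{equation}
By (\ref{pair}a), $Z(s,E)$ is the product of $\Lambda(s)$ and an entire function of finite order in vertical strips. Condition (\ref{pair}b) says that
\begin{equation}\label{lfe}
Z(s,\phi_v^\sharp)/\tilde L_v(1-s)=\varepsilon_v(s)\,Z(s,\phi_v)/L_v(s).
\end{equation}
Since $\Lambda(s)=\varepsilon(s)\tilde\Lambda(1-s)$, the continuation of $Z(s,E)$ agrees with $Z^\sharp(s,E)$. By linearity these statements hold for all our basis vectors.

The function $Z(s,E)$ has finitely many poles, and decays rapidly on vertical lines far to the right and far to the left. By the Phragm\'en--Lindel\"of principle it decays rapidly in the strip between them. Mellin inversion and a shift of the contour give
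\begin{equation}\label{coeff}
\int_{[G]}(\Theta-\Theta^\sharp)\,E\,dg=\vartheta(1)-\vartheta^\sharp(1)=\sum_{s_0}\Res_{s=s_0}Z(s,E).
\end{equation}
The right side is zero unless $\xi\in\Xi_\pi$.

Let $\Psi$ be the complex conjugate of $\Theta-\Theta^\sharp$ on $[G]$. By Lemma \ref{growth}, $\Psi$ and all its derivatives decrease rapidly. For large $m$, the delta function at the identity can be written as $\Delta^mh_1+h_2$, with $h_1$ and $h_2$ continuous and compactly supported \cite[\S4]{Ar}. Multiply the $h_i$ by the normalized characteristic function of $K'$, and sum over $G(\F)$. After complex conjugation this gives compactly supported continuous functions $\eta_1,\eta_2$ on $[G]$ such that
\[
\Psi'(1)=\langle\Delta^m\Psi',\eta_1\rangle+\langle\Psi',\eta_2\rangle
\]
for every smooth $K'$-invariant $\Psi'$. We apply this to $\Psi$, expand both inner products by (\ref{parseval}), and then apply it to the eigenfunctions $E_{\xi,u}$. The result is
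\[
\Psi(1)=\int_\Xi\sum_u\langle\Psi,E_{\xi,u}\rangle\,E_{\xi,u}(1)\,d\xi,
\]
which converges absolutely by the Cauchy--Schwarz inequality. Conjugating and inserting (\ref{coeff}) proves the summation formula.

If $k<n$, then $\Xi_\pi$ is empty. For the last assertion, recall that $L(s,\pi_v\times\tilde\pi_v)$ has a pole at $s=0$ at every place. If $\phi_v$ has compact support, then $Z(s,\phi_v)$ is entire, so the factor $1/L_v(s)$ in (\ref{euler}) supplies a zero at $-t_i$ for each $i$ with $\sigma_i\cong\tilde\pi|\cdot|^{t_i}$. If $\phi_w^\sharp$ has compact support, (\ref{lfe}) shows in the same way that the factor at $w$ supplies a zero at each $1-t_i$. These zeros cancel all poles of $\Lambda$, with multiplicity.
\end{proof}

\section{Proof of Proposition \ref{pairs}}\label{exist}

We return to the notation of Section \ref{local}, and begin with $n=1$.

\begin{lem}\label{gj}
The functions $(\phi_j,\phi_j^\sharp)$ of {\rm(\ref{conv})} form a $\chi_j$-pair.
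\end{lem}

\begin{proof}
We drop the index $j$. By Cramer's rule, $\|g\|$ is bounded by $\max(1,|g|^{-1})$ times a polynomial in the sizes of the entries of $g$. Invariant vector fields preserve $\chi\Sch(M)$. Hence $\phi\in\mathcal C^+$, with $\kappa_N$ depending only on $N$ and $\chi$. Applying this to $\chi^{-1}\widehat\Phi$ and inverting the variable shows that $\phi^\sharp\in\mathcal C^-$.

The theorem of Godement and Jacquet states that the matrix coefficients of $Z(s,\chi\Phi)$ are entire multiples of $L(s,\sigma\otimes\chi)$, and that
\[
\int_G\widehat\Phi(g)\,\chi(g)^{-1}|g|^{1-s+(k-1)/2}\,\sigma(g^{-1})\,dg=\gamma(s,\sigma\otimes\chi,\psi)\,Z(s,\chi\Phi)
\]
for each matrix coefficient, after continuation. Moreover $L(s,\sigma\otimes\chi)/\prod_iL(s,\sigma_i\otimes\chi)$ is entire, and $\gamma(s,\sigma\otimes\chi,\psi)=\prod_i\gamma(s,\sigma_i\otimes\chi,\psi)$. See \cite{GJ,J1}, and \cite{J2}, \cite[\S2.2]{JLuo} for arbitrary Schwartz functions at archimedean places. The integral on the left is $Z(s,\phi^\sharp)$. This proves the lemma for non-archimedean $\F$.

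For archimedean $\F$ we must also continue $Z(s,\chi\Phi)$ in $\mathcal B$. Put $\square=\det(\partial)^2$ and $m=2$ if $\F=\R$, and $\square=\det(\partial)\det(\bar\partial)$ and $m=1$ if $\F=\C$. The differential operator $|X|^m\square$ commutes with left and right translations, so it acts on matrix coefficients through the infinitesimal character. Integration by parts gives
\[
Z(s+m,\chi\,\square\Phi)=b(s)\,Z(s,\chi\Phi)\qquad(\re s\gg0),
\]
where $b$ is a polynomial, of degree $2k$ by Capelli's identity. The half-plane of convergence does not depend on $\Phi$. Iteration therefore continues $Z(s,\chi\Phi)$ meromorphically in $\mathcal B$, with polynomial growth at infinity in vertical strips. The orders of the poles and the functional equation can be checked on matrix coefficients.
\end{proof}

By the lemma, the functions (\ref{conv}) lie in $\mathcal C^+$ and $\mathcal C^-$. They satisfy (\ref{pair}) with $L(s)$ and $\gamma(s)$ replaced by
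\begin{equation}\label{prodfac}
\prod_{i,j}L(s,\sigma_i\otimes\chi_j)\qquad\text{and}\qquad\prod_{i,j}\gamma(s,\sigma_i\otimes\chi_j,\psi).
\end{equation}
In cases a) and b) the second product equals $\gamma(s)$, by the multiplicativity of $\gamma$-factors \cite{JPSS,J2}. In case a) the Langlands parameter of $\pi$ is $\bigoplus\chi_j$, so the first product equals $L(s)$. This proves a).

In case b), $Z(s,\phi_j)$ is entire for $j<n$, with polynomial growth in vertical strips. It thus suffices to show that $L(s,\sigma_i\otimes\chi_n)/L(s,\pi\times\sigma_i)$ is entire. This is clear if $\chi_n$ is a summand of the parameter of $\pi$. Otherwise $\chi_n=\sgn^{\delta'}|\cdot|^{t+\ell/2}$ comes from a summand $D_\ell|\cdot|^t$, and we treat the summands of the parameter of $\sigma_i$ one at a time.

A quasi-character with exponent $t'$ contributes $\Gamma_\R(s+t+t'+\ell/2+\eta)$ to the numerator, with $\eta\in\{0,1\}$. This divides the factor $\Gamma_\C(s+t+t'+\ell/2)$ of the denominator. A summand $D_{\ell'}|\cdot|^{t'}$ contributes $\Gamma_\C(s+t+t'+(\ell+\ell')/2)$. This also occurs in the denominator, since $D_\ell\otimes D_{\ell'}$ contains $D_{\ell+\ell'}$. Hence (\ref{conv}) is a $\pi$-pair.

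The group $G$ acts smoothly on the Fr\'echet space $\chi_n\Sch(M)$ by left translation. By the Dixmier--Malliavin theorem \cite{DM}, this space is spanned by the convolutions $h*f'$ with $h\in C_c^\infty(G)$ and $f'\in\chi_n\Sch(M)$. Applying this $n-1$ times completes the proof of b).

Part c) follows from b) if $\F=\R$. If $\F=\C$, every irreducible generic representation is a full principal series, and c) follows from a) and the same factorization.

Suppose finally that $\F$ is non-archimedean, with residue field of order $q$. For an irreducible smooth $\sigma$ with supercuspidal support $\{\rho\}$, put
\[
R(s,\sigma)=\prod_\rho\frac{\varepsilon(s,\pi\times\rho,\psi)}{L(s,\pi\times\rho)},\qquad
Q(s,\sigma)=\prod_\rho\frac1{L(1-s,\tilde\pi\times\tilde\rho)} .
\]
By multiplicativity, $\gamma(s)=R(s,\sigma)/Q(s,\sigma)$. The $\varepsilon$-factors are monomials in $q^{-s}$ and the reciprocals of the $L$-factors are polynomials. So $R(0,\cdot)$ and $Q(0,\cdot)$ are regular functions on the variety of supercuspidal supports, and define elements of the Bernstein center \cite{Be1}.

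Let $\phi$ be bi-invariant under a compact open subgroup $K'$, and let $e_{K'}$ be the projection onto $K'$-fixed vectors. There are then compactly supported, $K'$-bi-invariant functions $h_0$ and $h$ such that, for every irreducible smooth $\sigma$,
\[
Z(s,h_0)=R(s,\sigma)\,e_{K'},\qquad Z(s,h)=(1-Q(s,\sigma))\,e_{K'} .
\]
Now $1-Q(s,\sigma)$ is a polynomial in $q^s$ without constant term. Comparing coefficients shows that $h$ is supported where $|g|\geq q$. Hence, for each $N$,
\[
\int_G|h(g)|\,|g|^{-\kappa}\|g\|^N\,dg<\tfrac12\qquad\text{for all large }\kappa .
\]
The weight $|g|^{-\kappa}\|g\|^N$ is submultiplicative, so the series
\begin{equation}\label{ramified}
\phi^\sharp=\sum_{m\geq0}h^{*m}*h_0*\phi
\end{equation}
converges in the corresponding weighted supremum norm. Thus $\phi^\sharp\in\mathcal C^-$, and summing the geometric series gives (\ref{pair}b). Condition (\ref{pair}a) holds because $Z(s,\phi)$ is a Laurent polynomial in $q^s$. This completes the proof of the proposition.\qed

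\section{Voronoi summation for $\GL(n,\Z)$}\label{classical}

We apply Theorem \ref{adelic} with $\F=\Q$. We choose $\psi$ with $\psi_\infty(x)=e(-x)$, so that its finite part satisfies $\psi_{\rm fin}(x)=e(x)$ for $x\in\Q$. The group $G(\widehat\Z)$ gets volume one. From now on $L(s,\pi\times\sigma)$ denotes the product of the local factors over the primes.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pairs}b), $f$ is the first member of a $\pi_\infty$-pair $(f,f^\sharp)$. We define $F(Y)=f^\sharp(Y^{-1})$. Explicitly, $f$ is a finite sum of convolutions $f_1*\dots*f_n$, with $f_1,\dots,f_{n-1}\in C_c^\infty(G(\R))$ and $f_n\in\chi_n\Sch(M(\R))$. Then $F$ is the corresponding sum of the functions
\begin{equation}\label{Fdef}
F_n*\dots*F_1,\qquad F_j(Y)=\int_{M(\R)}f_j(XY^{-1})\,\chi_j(X)^{-1}e(-\tr X)\,dX .
\end{equation}
All these integrals converge absolutely. The result does not depend on the decomposition, because $f$ determines $f^\sharp$. The kernels $\chi_j(X)^{-1}e(-\tr X)\,dX$ are invariant under conjugation, and moving them formally through the convolutions gives the symbolic expression in the theorem.

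At each prime, $\pi_p$ is the full principal series induced from the unramified characters with $\chi_{j,p}(p)=\alpha_j(p)$. Let $\chi_{j,\rm fin}$ be their product over $p$, so that $\chi_{j,\rm fin}(A)=\alpha_j(|A|)$ for $A\in\M$. Let $\Phi$ be the function on $M(\A_{\rm fin})^n$ which equals $\Omega$ on $M(\widehat\Z)^n$ and vanishes elsewhere. It is a finite sum of products over $j$ and $p$. By Proposition \ref{pairs}a) and linearity, Theorem \ref{adelic} applies with finite parts
\begin{align*}
\phi_{\rm fin}(g)&=\int_{g_1\cdots g_n=g}\Phi(g_1,\dots,g_n)\prod_j\chi_{j,\rm fin}(g_j),\\
\phi^\sharp_{\rm fin}(g)&=|g|_{\rm fin}^{-k}\int_{g_1\cdots g_n=g}\widehat\Phi(g_1^{-1},\dots,g_n^{-1})\prod_j\chi_{j,\rm fin}(g_j).
\end{align*}
Both integrands are invariant under (\ref{subst}) with $h_j\in G(\widehat\Z)$. Since $G(\A_{\rm fin})/G(\widehat\Z)=G(\Q)/G(\Z)$, for rational $g$ the integrals are sums over rational factorizations.

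It follows that, on $G(\Q)$, $\phi_{\rm fin}$ equals $a_\Omega$ on $\M$ and vanishes elsewhere. The function $\widehat\Phi$ is supported in $(c^{-1}M(\widehat\Z))^n$, and
\[
\widehat\Phi(B_1/c,\dots,B_n/c)=c^{-nk^2}\,\widehat\Omega(B_1,\dots,B_n).
\]
So for rational $g$ the value $\phi_{\rm fin}^\sharp(g)$ is zero unless $g^{-1}=B/c^n$ with $B\in\M$. In that case $|g|_{\rm fin}^{-k}=c^{nk^2}|B|^{-k}$ by the product formula. Using $\prod_j\alpha_j(c)=1$, we obtain
\[
\phi_{\rm fin}^\sharp(c^nB^{-1})=|B|^{-k}\,b_\Omega(B).
\]
Theorem \ref{adelic} now gives the summation formula, assertion a), and the first half of c).

Suppose that $\Omega=1$, and that $f$ vanishes to infinite order on the singular matrices. We can take $K'=G(\widehat\Z)$, and then
\begin{equation}\label{levelone}
Z(s,E_{\xi,u})=\prod_iL(s,\pi\times\sigma_i)\int_{G(\R)}f(g)E_{\xi,u}(g)\,|g|^{s+(k-1)/2}\,dg .
\end{equation}
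The integral is entire, and the only pole of $L(s,\pi\times\tilde\pi)$ is at $s=1$. If $k=n$, then $\Xi_\pi$ is the single point $\tilde\pi$, and b) follows.

For any $k\geq n$, induce $\sigma_\xi$ from $\tilde\pi|\cdot|^{t_1}$ and $k-n$ characters $|\cdot|^{t_i}$, with imaginary $t_i$ subject to $nt_1+\sum_{i>1}t_i=0$. For generic $t_i$ the Eisenstein map is injective, as its constant term shows, and the values $L(1-t_1+t_i,\pi)$ are nonzero. For suitable $u$ and $f\in C_c^\infty(G(\R))$, the function (\ref{levelone}) then has exactly one pole, at $1-t_1$, and it is simple. By (\ref{coeff}), $\Theta(g)\ne\Theta^\sharp(g)$ for some $g\in G(\R)$. This means that $P\neq0$ for the right translate of $f$ by $g$.
\end{proof}

Condition (\ref{pair}b) is the analogue of the Mellin transform description of $F$ in \cite{MS}. For example, let $\sigma$ be induced from unitary characters $\sgn^{\eta_l}|\cdot|^{\mu_l}$, $1\le l\le k$, and let $\delta_{jl}\in\{0,1\}$ be congruent to $\delta_j+\eta_l$ modulo $2$. Then
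\[
Z(s,f^\sharp)=\prod_{j=1}^n\prod_{l=1}^k i^{-\delta_{jl}}\,
\frac{\Gamma_\R(1-s-\lambda_j-\mu_l+\delta_{jl})}{\Gamma_\R(s+\lambda_j+\mu_l+\delta_{jl})}\ Z(s,f).
\]

We now verify the special cases stated in the introduction.

\begin{proof}[Proof of {\rm(\ref{kloo})}]
Summing over $X_1$ in (\ref{abdef}) gives
\begin{equation}\label{x1}
\widehat\Omega(B_1,\dots,B_n)=c^{k^2}\sum_{X_2\cdots X_nU\equiv B_1}e\Bigl(\frac1c\sum_{j\geq2}\tr X_jB_j\Bigr).
\end{equation}
If $\det(UB)$ is prime to $c$, then all the $B_j$ and $X_j$ are invertible modulo $c$. Put $C_j=B_j\cdots B_1$ and $Z_j=C_{j-1}^{-1}X_jC_j$. Then $\tr Z_j=\tr X_jB_j$, and the congruence becomes $Z_2\cdots Z_n\equiv\bar UB$. So $\widehat\Omega=c^{k^2}\Kl_{n-1}(\bar UB;c)$ for every factorization of $B$.
\end{proof}

For $n=3$ we use the expression $a_{p^r,p^m}=s_{(m+r,r,0)}(\alpha(p))$ of the Fourier coefficients as Schur polynomials \cite{Bu}.

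\begin{proof}[Proof of {\rm(\ref{two})}]
We work at one prime $p$. Normalize the Satake transform for $\GL(2)$ so that the characteristic function of the integral matrices with determinant in $p^m\Z_p^*$ has transform $s_{(m,0)}(\beta_1,\beta_2)$. The characteristic function of $p\,G(\Z_p)$ then has transform $\beta_1\beta_2/p$. By Cauchy's identity, the local factor of (\ref{adef}) has transform
\[
\prod_{i,j}\bigl(1-\alpha_j(p)\beta_i\bigr)^{-1}=\sum_{r,m\geq0}a_{p^r,p^m}\,(\beta_1\beta_2)^r\,s_{(m,0)}(\beta_1,\beta_2).
\]
Hence $a(A)=\sum_{d}d\,a_{d,|A|/d^2}$, where $d$ runs over the common divisors of the entries of $A$. For $\tilde a$ the two indices are interchanged. Now apply Theorem \ref{main}a) with $c=1$.
\end{proof}

Lastly we compare with (\ref{ms}). Let $n=3$, $k=1$ and $U=a$. We sort the terms of (\ref{x1}) by $d_1=(X_3,c)$, and then use Selberg's identity $S(x,y;c')=\sum_{d_2\mid(x,y,c')}d_2\,S(xy/d_2^2,1;c'/d_2)$. This gives
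\[
\widehat\Omega(B_1,B_2,B_3)=c\sum_{d=d_1d_2\mid c}d\;S(\bar a,B/d^2;c/d),
\]
where the sum is restricted by $d_1\mid(B_1,B_2)$ and $d_2\mid(B_1B_2/d_1^2,B_3)$. At each prime, these restrictions are the interlacing conditions in the branching rule from $\GL(3)$ to $\GL(2)$. Therefore
\[
b_\Omega(B)=c\sum_{d\mid c,\ d^2\mid B}d\;a_{|B|/d^2,d}\;S(\bar a,B/d^2;c/d),
\]
and Theorem \ref{main} becomes (\ref{ms}) with $q=1$. For general $q$ one has $a_{q,m}=\sum_{d\mid(q,m)}\mu(d)a_{q/d,1}a_{1,m/d}$. The left side of (\ref{ms}) is thus the left side of Theorem \ref{main} for the following weight modulo $cq$:
\[
\Omega(X_1,X_2,X_3)=e(-aX_1X_2X_3/c)\sum_{d\mid(q,X_1)}\mu(d)\,a_{q/d,1}\,\alpha_1(d)^{-1}.
\]

\section{The converse theorem}\label{convsec}

Let $\Pi=\bigotimes\Pi_v$ be a representation of $\GL(n,\A_\Q)$, $n\geq3$, with trivial central character. Suppose that its local components are irreducible, unitary and generic, and unramified at every prime. We do not assume that $\Pi$ is automorphic. The coefficients $a(A)$, $\tilde a(B)$ and the transform $f\mapsto F$ depend only on local data, so they are still defined.

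\begin{thm}\label{converse}
If $n>3$, assume that $\Pi_\infty$ is tempered. Then $\Pi$ is cuspidal automorphic if and only if
\[
\sum_{A\in\M}a(A)\,f(A)=\sum_{B\in\M}\frac{\tilde a(B)}{|B|^k}\,F(B)
\]
for $k=1,\dots,n-1$ and all Schwartz functions $f$ which vanish to infinite order on the singular matrices.
\end{thm}

We use the following consequence of a theorem of Cogdell and Piatetski-Shapiro \cite[Theorem 3]{CPS}. Let $\sigma$ run over the cuspidal representations of rank less than $n$ which are unramified at every prime. Suppose that $\Lambda(s,\Pi\times\sigma)$ and $\Lambda(s,\tilde\Pi\times\tilde\sigma)$ are always entire, bounded in vertical strips, and related by the standard functional equation. Then some automorphic representation $\Pi'$ agrees with $\Pi$ at $\infty$ and at almost all primes.

\begin{proof}
Necessity is Theorem \ref{main}a). For sufficiency, let $\sigma$ be as above, of rank $k$. After a twist we may suppose that it is unitary and trivial on the $z_t$. Let $E\neq0$ be a full level form in $\sigma$. Choose $f_0\in C_c^\infty(G(\R)^1)$ with $\int f_0E=1$, and put
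\[
f(z_tg)=t^{-(k-1)/2}e^{-(\log t)^2}f_0(g).
\]
This is an admissible test function, and the integral in (\ref{levelone}) equals $m(s)=\sqrt\pi\,e^{s^2/4}$.

Form $\Theta$ and $\Theta^\sharp$ from $f$ and the basic pairs. Lemma \ref{growth} and (\ref{mellin}) did not use automorphy. The hypothesis, applied to the right translates of $f$, says that $\Theta=\Theta^\sharp$ on $G(\R)$, hence on $G(\A)=G(\Q)G(\R)G(\widehat\Z)$. So $\vartheta=\vartheta^\sharp$ decays rapidly at both $0$ and $\infty$, and $Z(s,E)=Z^\sharp(s,E)$ is entire and bounded in vertical strips. By (\ref{unram}) and (\ref{pair}b),
\begin{align*}
Z(s,E)&=m(s)\,L(s,\Pi\times\sigma),\\
Z^\sharp(s,E)&=m(s)\,\gamma(s,\Pi_\infty\times\sigma_\infty,\psi_\infty)\,L(1-s,\tilde\Pi\times\tilde\sigma).
\end{align*}
Thus $L(s,\Pi\times\sigma)$ is entire, has finite order in vertical strips, and satisfies the functional equation. By unitarity, $L(s,\tilde\Pi\times\tilde\sigma)=\overline{L(\bar s,\Pi\times\sigma)}$ is entire as well.

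One of $\Pi_\infty$ and $\sigma_\infty$ is tempered. For $n>3$ this is our assumption. For $n=3$ it holds because $k\le2$, and Selberg's eigenvalue conjecture is known at full level. The other representation is unitary and generic, so its exponents are less than $\frac12$ in absolute value. The archimedean factors of $\Lambda(s,\Pi\times\sigma)$ and $\Lambda(s,\tilde\Pi\times\tilde\sigma)$ are therefore holomorphic for $\re s\geq\frac12$. By the functional equation both completed functions are entire, and by the Phragm\'en--Lindel\"of principle they are bounded in vertical strips. We obtain an automorphic $\Pi'$ which agrees with $\Pi$ outside a finite set $T$ of primes.

Comparing the functional equations of the standard $L$-functions of $\Pi$ and $\Pi'$ gives
\[
\prod_{p\in T}\gamma(s,\Pi'_p,\psi_p)=\prod_{p\in T}\gamma(s,\Pi_p,\psi_p).
\]
The functions $p^{-s}$ are algebraically independent, so the two factors at each $p$ are proportional. Since $p^{-1/2}<|\alpha_j(p)|<p^{1/2}$, the factor of $\Pi_p$ has $n$ zeros as a function of $p^{-s}\in\C^*$, at the points $\alpha_j(p)^{-1}$. In the supercuspidal support of $\Pi_p'$ only unramified characters produce such zeros, and each produces one. So $\Pi_p'$ has the same supercuspidal support as the irreducible principal series $\Pi_p$, and hence $\Pi'\cong\Pi$.

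Suppose that $\Pi$ is not cuspidal. By \cite{Lan} it is a constituent of a representation induced from representations $\tau_i|\cdot|^{t_i}$, with $t_i$ real and $\tau_i$ unitary cuspidal of rank less than $n$. The $\tau_i$ are unramified at every prime. Let $t_1$ be the smallest of the $t_i$. Rankin--Selberg $L$-functions of unitary cuspidal representations do not vanish for $\re s\geq1$ \cite{JS,Sh}. So
\[
L(s,\Pi\times\tilde\tau_1)=\prod_iL(s+t_i,\tau_i\times\tilde\tau_1)
\]
has a pole at $s=1-t_1$. But we have shown that this function is entire. Hence $\Pi$ is cuspidal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} J. Arthur, A trace formula for reductive groups I, \emph{Duke Math. J.} 45 (1978).

\bibitem{BB} J. Beineke and D. Bump, A summation formula for divisor functions associated to lattices, \emph{Forum Math.} 18 (2006).

\bibitem{Be1} J. Bernstein, Le ``centre'' de Bernstein (r\'edig\'e par P. Deligne), in \emph{Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984.

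\bibitem{Be2} J. Bernstein, $P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case), in Lecture Notes in Math. 1041, Springer, 1984.

\bibitem{BK} A. Braverman and D. Kazhdan, $\gamma$-functions of representations and lifting, \emph{Geom. Funct. Anal.}, Special Volume (2000).

\bibitem{Bu} D. Bump, \emph{Automorphic forms on $\GL(3,\R)$}, Lecture Notes in Math. 1083, Springer, 1984.

\bibitem{CZ} O. Carmon and E. Zelingher, On Ginzburg--Kaplan gamma factors and Bessel--Speh functions for finite general linear groups, arXiv:2406.14262.

\bibitem{CPS} J. Cogdell and I. Piatetski-Shapiro, Converse theorems for $\GL_n$, \emph{Publ. Math. IH\'ES} 79 (1994).

\bibitem{Co} A. Corbett, Vorono\"{\i} summation for $\GL_n$: collusion between level and modulus, \emph{Amer. J. Math.} 143 (2021).

\bibitem{DM} J. Dixmier and P. Malliavin, Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables, \emph{Bull. Sci. Math.} 102 (1978).

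\bibitem{GS} S. Gelbart and F. Shahidi, Boundedness of automorphic $L$-functions in vertical strips, \emph{J. Amer. Math. Soc.} 14 (2001).

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{GLi} D. Goldfeld and X. Li, Voronoi formulas on $\GL(n)$, \emph{Int. Math. Res. Not.} (2006).

\bibitem{IT} A. Ichino and N. Templier, On the Vorono\u{\i} formula for $\GL(n)$, \emph{Amer. J. Math.} 135 (2013).

\bibitem{Iv} A. Ivi\'c, On the ternary additive divisor problem and the sixth moment of the zeta-function, in \emph{Sieve methods, exponential sums, and their applications in number theory}, Cambridge Univ. Press, 1997.

\bibitem{J1} H. Jacquet, Principal $L$-functions of the linear group, \emph{Proc. Sympos. Pure Math.} 33, part 2 (1979).

\bibitem{J2} H. Jacquet, Archimedean Rankin--Selberg integrals, \emph{Contemp. Math.} 489 (2009).

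\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, Rankin--Selberg convolutions, \emph{Amer. J. Math.} 105 (1983).

\bibitem{JS} H. Jacquet and J. Shalika, On Euler products and the classification of automorphic representations I, II, \emph{Amer. J. Math.} 103 (1981).

\bibitem{JLi} D. Jiang and Z. Li, The Voronoi summation formula for $\GL_n$ and the Godement--Jacquet kernels, arXiv:2306.02554.

\bibitem{JLuo} D. Jiang and Z. Luo, Certain Fourier operators and their associated Poisson summation formulae on $\GL_1$, arXiv:2108.03566.

\bibitem{KZ} E. M. K{\i}ral and F. Zhou, The Voronoi formula and double Dirichlet series, \emph{Algebra Number Theory} 10 (2016).

\bibitem{La} L. Lafforgue, Noyaux du transfert automorphe de Langlands et formules de Poisson non lin\'eaires, \emph{Japan. J. Math.} 9 (2014).

\bibitem{Lan} R. Langlands, On the notion of an automorphic representation, \emph{Proc. Sympos. Pure Math.} 33, part 1 (1979).

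\bibitem{MS} S. D. Miller and W. Schmid, Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$, \emph{Ann. of Math.} 164 (2006).

\bibitem{MS2} S. D. Miller and W. Schmid, A general Voronoi summation formula for $\GL(n,\Z)$, arXiv:0912.1065.

\bibitem{MZ} S. D. Miller and F. Zhou, The balanced Voronoi formulas for $\GL(n)$, arXiv:1612.04886.

\bibitem{MW1} C. M{\oe}glin and J.-L. Waldspurger, Le spectre r\'esiduel de $\GL(n)$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989).

\bibitem{MW2} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{Sh} F. Shahidi, On certain $L$-functions, \emph{Amer. J. Math.} 103 (1981).

\bibitem{Vo} D. Vogan, The unitary dual of $\GL(n)$ over an archimedean field, \emph{Invent. Math.} 83 (1986).

\bibitem{V} G. Voronoi, Sur une fonction transcendante et ses applications \`a la sommation de quelques s\'eries, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1904).

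\end{thebibliography}
\end{document}
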